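\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ind}{\mathrm{Ind}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{rmq}{Remark}[section]
\newenvironment{pf}[1][Proof]{\noindent\textsl{#1.}}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\title{SEMI-LOCAL UNITS MODULO ELLIPTIC UNITS AND UNBOUNDED $\lambda$-INVARIANTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an odd prime $p$. Let $k$ be an imaginary quadratic field in which $p$ splits as $\fp\bar\fp$, and let $k_\infty$ be its $\Z_p$-extension unramified away from $\fp$.
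The two sides of the main conjecture over $k_\infty(\mu_p)$, namely the $\fp$-ramified Iwasawa module and the semi-local units modulo elliptic units, have a common $\lambda$-invariant.
We show that it is unbounded as $k$ varies, although the base fields $k(\mu_p)$ are abelian over $\Q$ of a fixed degree prime to $p$.
In an explicit infinite family it exceeds $\log|d_k|/(4\log p)$, where $d_k$ is the discriminant of $k$.
This solves the split prime analogue of the problem of finding imaginary quadratic fields with arbitrarily large cyclotomic $\lambda$-invariant.
\end{abstract}

\section{Introduction.}

Throughout, $p$ is an odd prime and $k$ is an imaginary quadratic field, of discriminant $d_k$, such that $p\cO_k=\fp\bar\fp$ with $\fp\neq\bar\fp$.
Exactly one $\Z_p$-extension $k_\infty$ of $k$ is unramified away from $\fp$.
We put $\Gamma:=\Gal(k_\infty/k)$, and we call $k_n$ the layer of degree $p^n$.
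Let $F$ be an abelian number field whose degree is prime to $p$.
For $0\leq n\leq\infty$ we put $K_n:=Fk_n$ and $G_n:=\Gal(K_n/k)$.
Thus $G_\infty=G\times\Gamma$, where $G:=G_0$ has order prime to $p$.

For finite $n$, let $A_n$ be the $p$-class group of $K_n$, let $\cE_n:=\Z_p\otimes_\Z\cO_{K_n}^\times$, and let $\cU_n$ be the product of the groups of principal units of the completions of $K_n$ above $\fp$.
Let $\cC_n\subseteq\cE_n$ be the module of elliptic units of \cite[Section 2]{viguie}.
The limits of these modules under the norm are $A_\infty$, $\cE_\infty$, $\cU_\infty$ and $\cC_\infty$.
For $0\leq n\leq\infty$, let $B_n$ be the Galois group over $K_n$ of its largest abelian pro-$p$-extension in which only primes above $\fp$ ramify.

Given a character $\chi:G\to\overline{\Q}_p^\times$ and a $\Z_p[G]$-module $M$, we write $\Z_p(\chi)$ for the ring generated over $\Z_p$ by the values of $\chi$, and $M_\chi:=\Z_p(\chi)\otimes_{\Z_p[G]}M$.
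If $M$ is a $\Z_p[[G_\infty]]$-module, finitely generated and torsion over $\Z_p[[\Gamma]]$, then $\lambda(M)$ is its rank over $\Z_p$ and $\lambda(M_\chi)$ is the rank of $M_\chi$ over $\Z_p(\chi)$. So
\begin{equation}\label{sum}
\lambda(M)=\sum_\chi\lambda(M_\chi).
\end{equation}
The letter $\omega$ stands for the Teichm\"uller character, which describes the Galois action on $\mu_p$.

This article is about the size of the invariants that the main conjecture compares.
Vigui\'e \cite{viguie} showed that $\cU_\infty/\cC_\infty$ and $B_\infty$ have equal $\lambda$- and $\mu$-invariants, and likewise $\cE_\infty/\cC_\infty$ and $A_\infty$. The first pair is the one related to $\fp$-adic $L$-functions (see \cite[Chapter III]{deshalit}).
All these $\mu$-invariants are now known to vanish \cite{gillard,schneps,ov,cm}.
As for $\lambda$, a Riemann--Hurwitz formula makes it large in $p$-extensions with many ramified primes (see \cite{wingberg}). That device is not available when $p\nmid\#G$.

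The same difficulty is familiar in the cyclotomic theory.
The $2$-adic $\lambda$-invariants of imaginary quadratic fields are unbounded, by Ferrero \cite{ferrero} and Kida \cite{kida}.
For a fixed odd $p$, unboundedness is predicted by the model of Ellenberg, Jain and Venkatesh \cite{ejv}, but it is open.
Sands \cite{sands} obtained $\lambda\geq2$ for infinitely many fields, and Ray \cite{ray} obtained $\lambda\geq4$ when $p=3$.
By Kummer duality, the cyclotomic $\lambda$-invariant of $k$ is that of the $\omega\varepsilon$-part of the $p$-ramified Iwasawa module of $k(\mu_{p^\infty})$, where $\varepsilon$ is the quadratic character of $k$ (see \cite[Section 13.5]{washington}).
Over $k$, the characters $\omega\varepsilon$ and $\omega$ coincide.
The split prime counterpart of this invariant is therefore $\lambda(B_{\infty,\omega})$ for $F=\Q(\mu_p)$, and for it we settle the question.

\begin{theo}\label{main}
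Let $p$ be an odd prime and let $F=\Q(\mu_p)$.
There are infinitely many imaginary quadratic fields $k$ in which $p$ splits and for which
\begin{equation}\label{mainineq}
\lambda(\cU_\infty/\cC_\infty)\;=\;\lambda(B_\infty)\;\geq\;\lambda(B_{\infty,\omega})\;>\;\frac{\log|d_k|}{4\log p}.
\end{equation}
In particular these $\lambda$-invariants are unbounded.
\end{theo}

For $p=3$ the fields $K_0$ are biquadratic.
To put (\ref{mainineq}) in perspective, a random element of $\Z_p[[T]]$ has $\lambda\geq r$ with probability $p^{-r}$.
This suggests that the largest value for $|d_k|\leq X$ is of the order of $\log X/\log p$, which is the order of our lower bound. This comparison is only heuristic.
In Theorem \ref{count} we treat every $F$ whose completions at $p$ contain $\mu_p$, and we count the fields $k$ obtained.

Theorem \ref{main} results from the following two facts (Propositions \ref{lower} and \ref{family}).

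\medskip
$\mathrm{(i)}$ If $F=\Q(\mu_p)$ and $\fp$ splits completely in $k_n$, then $\lambda(B_{\infty,\omega})\geq p^n-1$.

\medskip
$\mathrm{(ii)}$ Let $z$ be a positive integer prime to $p$ and congruent to $1$ modulo $(p^2-1)/4$.
If $p^{2m}<z^{p^n}<p^{2m+2}$ for some positive integer $m$ prime to $p$, and if
\[k=\Q\Bigl(\sqrt{(z^{p^n}-p^{2m})(z^{p^n}-p^{2m+2})}\,\Bigr),\]
then $p$ splits in $k$, and $\fp$ splits completely in $k_n$.

\medskip
Thus the only prime which ramifies in $k_\infty/k$ can be forced to split through as many layers as we wish before it ramifies.
Fact $\mathrm{(i)}$ combines the vanishing of $\mu$ with the classical contribution of local roots of unity to ray class groups (see \cite[Chapter III]{grasbook}).
Unramified initial layers of $\Z_p$-extensions of $k$ have been studied in \cite{brink,kw,gras}.
In $\mathrm{(ii)}$, the idea of obtaining two relations in one class group by factoring a difference of two powers is borrowed from Yamamoto \cite{yamamoto}.

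The method has clear limits.
It does not solve the cyclotomic problem, because the primes above $p$ are totally ramified in the cyclotomic $\Z_p$-extension of $k$.
It gives no lower bound for the trivial character.
Nor does it give one for $\lambda(A_\infty)$, which is known to be positive in some split prime towers (see \cite{itoh}).

\section{Elementary results.}

We use three known statements about the top of the tower.
They hold for every finite extension $K_\infty$ of $k_\infty$ which is abelian over $k$.

\begin{theo}\label{known}
\begin{enumerate}
\item[$\mathrm{(a)}$] The $\Z_p$-module $B_\infty$ is finitely generated.
\item[$\mathrm{(b)}$] The only finite $\Z_p[[\Gamma]]$-submodule of $B_\infty$ is $0$.
\item[$\mathrm{(c)}$] We have $\lambda(\cU_\infty/\cC_\infty)=\lambda(B_\infty)$.
\end{enumerate}
\end{theo}

Assertion $\mathrm{(a)}$ is the vanishing of $\mu$.
It goes back to Gillard \cite{gillard} and Schneps \cite{schneps} for $p\geq5$. We refer to \cite{ov} for the small primes, and to \cite{cm} for a proof that covers all $p$ and all abelian extensions of $k$.
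Assertion $\mathrm{(b)}$ is due to Greenberg \cite[Section 4]{greenberg}; see also \cite[Section 3]{viguie}.
Assertion $\mathrm{(c)}$ is part of \cite[Theorem 5.1]{viguie}, and it is all that we need to know about elliptic units.

By $\mathrm{(a)}$ the $\Z_p$-torsion of $B_\infty$ is finite, so by $\mathrm{(b)}$ it is zero.
Since $p\nmid\#G$, the functor $M\mapsto M_\chi$ is exact and preserves torsion-freeness, and $\Z_p(\chi)$ is a discrete valuation ring with uniformizer $p$.
Let $r(M)$ be the least number of generators of a finitely generated $\Z_p(\chi)$-module $M$.
This number does not increase on passing to a submodule or to a quotient.
As $B_{\infty,\chi}$ is free, we have
\begin{equation}\label{free}
\lambda(B_{\infty,\chi})=r(B_{\infty,\chi}).
\end{equation}
For finite $n$, class field theory provides an exact sequence of $\Z_p[G_n]$-modules
\begin{equation}\label{cft}
\cE_n\longrightarrow\cU_n\longrightarrow B_n\longrightarrow A_n\longrightarrow0.
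\end{equation}

Let $L$ be the completion of $F$ at a prime above $p$.
Since $k_\fp=\Q_p$, it is also the completion of $K_0$ at any prime above $\fp$.
The decomposition group $D$ of $\fp$ in $G$ is therefore $\Gal(L/\Q_p)$.
For the rest of this section we assume that $\mu_p\subset L$, so that $\omega$ is a nontrivial character of $D$.
We fix a character $\chi$ of $G$ whose restriction to $D$ is $\omega$. In particular $\chi\neq1$.
We put $\delta(\chi):=1$ if $\mu_p\subset K_0$ and $\chi=\omega$ on the whole of $G$, and $\delta(\chi):=0$ otherwise.

\begin{lm}\label{ranks}
If $\fp$ splits completely in $k_n$, then
\[r(\cU_{n,\chi})=2p^n\qquad\text{and}\qquad r(\cE_{n,\chi})=p^n+\delta(\chi).\]
\end{lm}

\begin{pf}
The decomposition group of $\fp$ in $G_n=G\times\Gal(k_n/k)$ is $D$, and every completion of $K_n$ above $\fp$ is $L$.
The logarithm and the normal basis theorem give $\Q_p\otimes\cU_n\simeq\Q_p[G_n]$.
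Hence $\cU_{n,\chi}$ has rank $p^n$.
Since $[L:\Q_p]$ is prime to $p$, the roots of unity of $p$-power order in $L$ are those of $\mu_p$.
So the torsion of $\cU_n$ is $\Ind_D^{G_n}\mu_p$, which as a $G$-module is a sum of $p^n$ copies of $\Ind_D^G\mu_p$.
Our choice of $\chi$ gives
\[\bigl(\Ind_D^G\mu_p\bigr)_\chi\;=\;\Z_p(\chi)\otimes_{\Z_p[D]}\mu_p\;\simeq\;\Z_p(\chi)/(p).\]
Therefore $\cU_{n,\chi}\simeq\Z_p(\chi)^{p^n}\oplus\bigl(\Z_p(\chi)/(p)\bigr)^{p^n}$.

The field $k$ has a single archimedean place, which splits completely in $K_n$.
By the unit theorem, $(\Q_p\otimes\cE_n)\oplus\Q_p\simeq\Q_p[G_n]$.
As $\chi\neq1$, the rank of $\cE_{n,\chi}$ is $p^n$.
Since $K_n$ embeds in $L$, the torsion of $\cE_n$ is $\mu_p\cap K_n$.
This group equals $\mu_p\cap K_0$, because $K_n/K_0$ is a $p$-extension.
Its $\chi$-quotient needs exactly $\delta(\chi)$ generators.
\end{pf}

\begin{pr}\label{lower}
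If $\fp$ splits completely in $k_n$, then
\[\lambda(B_{\infty,\chi})\geq p^n-\delta(\chi)\qquad\text{and}\qquad\lambda(B_\infty)\geq[G:D]\,p^n-1.\]
\end{pr}

\begin{pf}
By Lemma \ref{ranks}, the cokernel of $\cE_{n,\chi}\to\cU_{n,\chi}$ needs at least $p^n-\delta(\chi)$ generators.
By (\ref{cft}) it embeds in $B_{n,\chi}$, so
\begin{equation}\label{rankBn}
r(B_{n,\chi})\geq p^n-\delta(\chi).
\end{equation}
The extension of $K_n$ with group $B_n$ contains $K_\infty$. Over $K_\infty$ it is abelian, pro-$p$, and unramified away from $\fp$.
This yields an exact sequence
\[B_\infty\longrightarrow B_n\longrightarrow\Gal(K_\infty/K_n)\longrightarrow0.\]
The group $G$ acts trivially on the last term, whose $\chi$-quotient is thus zero.
Hence $B_{n,\chi}$ is a quotient of $B_{\infty,\chi}$, and the first inequality follows from (\ref{free}) and (\ref{rankBn}).

The character $\omega$ of $D$ has $[G:D]$ extensions $\chi$ to $G$, and at most one of them has $\delta(\chi)=1$.
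Summing over them in (\ref{sum}) gives the second inequality.
\end{pf}

\section{Decomposition of $\fp$ in $k_\infty$.}

We first give a criterion which requires no knowledge of the class group beyond two explicit relations.

\begin{lm}\label{criterion}
Let $n\geq1$, and suppose that the two conditions below hold.
\begin{enumerate}
\item[$\mathrm{(a)}$] There are $\gamma\in k^\times$ and a fractional ideal $\fc$ prime to $\fp$ such that $(\gamma)=\fc^{p^n}$ and $\gamma^{p-1}\not\equiv1\pmod{\fp^2}$.
\item[$\mathrm{(b)}$] The class of $\fp$ has order prime to $p$.
\end{enumerate}
Then $\fp$ splits completely in $k_n$.
\end{lm}

\begin{pf}
Let $\rho:k_\fp^\times=\Q_p^\times\to\Gamma$ be the local reciprocity map.
The inertia group of $\fp$ is $I=\rho(\Z_p^\times)$.
Every other place of $k$ is unramified in $k_\infty$, so the global reciprocity law for $\gamma$ reads
\[\rho(\gamma)\cdot(\fc,k_\infty/k)^{p^n}=1.\]
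Hence $\rho(\gamma)\in\Gamma^{p^n}$.
The congruence condition in $\mathrm{(a)}$ says that $\gamma$ generates $\Z_p^\times/\mu_{p-1}$ topologically, and $\rho$ is trivial on $\mu_{p-1}$.
It follows that $I\subseteq\Gamma^{p^n}$, so that $k_n/k$ is everywhere unramified.
The Frobenius of $\fp$ in the $p$-group $\Gal(k_n/k)$ then depends only on the class of $\fp$. By $\mathrm{(b)}$ it is trivial.
\end{pf}

We now construct fields in which both conditions hold. Put
\[c:=\frac{p^2-1}{4},\qquad t:=\frac{p+1}{p-1}.\]
Both numbers are $p$-adic units, and $t\equiv-(1+2p)\pmod{p^2}$. Hence
\begin{equation}\label{t}
t+t^{-1}=2+\frac1c\qquad\text{and}\qquad t^{p-1}\equiv1-2p\not\equiv1\pmod{p^2}.
\end{equation}

\begin{pr}\label{family}
Let $n$, $m$, $z$ be positive integers such that $p\nmid mz$ and $z\equiv1\pmod c$.
Put $a:=z^{p^n}$ and $b:=p^{2m}$, and assume that $b<a<p^2b$.
Let
\[k:=\Q\Bigl(\sqrt{(a-b)(a-p^2b)}\,\Bigr).\]
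Then the following assertions hold.
\begin{enumerate}
\item[$\mathrm{(a)}$] The field $k$ is imaginary quadratic, $p$ splits in it, and $|d_k|\leq4b^2$.
\item[$\mathrm{(b)}$] The ideal $\fp^{4m}$ has a generator of trace $(a-b)/c-2b$.
\item[$\mathrm{(c)}$] The prime $\fp$ splits completely in $k_n$.
\end{enumerate}
Here $\fp$ is either of the two primes of $k$ above $p$.
\end{pr}

\begin{pf}
Since $p^2=4c+1$, both $a$ and $b$ are congruent to $1$ modulo $c$.
So $u:=(a-b)/c$ is an integer. It is prime to $p$, because $p$ divides $b$ and not $a$. Moreover
\begin{equation}\label{u}
a-p^2b=c\,(u-4b),
\end{equation}
so the inequalities on $a$ mean that $0<u<4b$.
Thus $k=\Q(\sqrt\Delta)$, where
\[\Delta:=u(u-4b)=(u-2b)^2-4b^2\]
satisfies $-4b^2\leq\Delta<0$.
Since $\Delta\equiv u^2\not\equiv0\pmod p$, the prime $p$ splits in $k$.

Let $\beta$ be a root of $X^2-(u-2b)X+b^2$.
This polynomial has discriminant $\Delta$.
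Hence $\beta\in\cO_k$ and $d_k$ divides $\Delta$, which completes $\mathrm{(a)}$.
The norm of $\beta$ is $p^{4m}$ and its trace is prime to $p$, so $\beta$ is not divisible by both $\fp$ and $\bar\fp$.
Therefore $\beta$ or $\bar\beta$ generates $\fp^{4m}$.
This proves $\mathrm{(b)}$.
As $p\nmid4m$, it also gives the second condition of Lemma \ref{criterion}.

It remains to check the first condition.
Put $x:=2a+u-4b$, and let $\alpha$ be a root of $X^2-xX+a^2$.
The discriminant of this polynomial is
\[(x-2a)(x+2a)=(u-4b)\bigl(4(a-b)+u\bigr)=(u-4b)(4c+1)u=p^2\Delta,\]
so $\alpha\in\cO_k$.
By (\ref{u}) we have
\begin{equation}\label{x}
cx=(2c+1)a-p^2b.
\end{equation}
As $p\nmid a$, this shows that $x$ and $a$ are coprime.
So $(\alpha)$ and $(\bar\alpha)$ are coprime ideals, and their product is $(z)^{2p^n}$.
Consequently $(\alpha)=\fa^{2p^n}$ for an ideal $\fa$ such that $\fa\bar\fa=(z)$.
The number $\gamma:=\alpha/a$ has norm $1$, and
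\[(\gamma)=\fc^{p^n},\qquad\text{where $\fc:=\fa\,\bar\fa^{-1}$ is prime to $p$.}\]
From (\ref{x}) and (\ref{t}) we get
\[\gamma+\gamma^{-1}=\frac xa=t+t^{-1}-\frac{p^2b}{ca},\]
that is,
\[(\gamma-t)(\gamma-t^{-1})=-\gamma\,\frac{p^2b}{ca}.\]
The right-hand side has valuation $2m+2\geq4$ at $\fp$.
So one of the two factors on the left has valuation at least $2$, and $\gamma\equiv t^{\pm1}\pmod{\fp^2}$.
By (\ref{t}), $\gamma^{p-1}\not\equiv1\pmod{\fp^2}$.
Lemma \ref{criterion} now gives $\mathrm{(c)}$.
\end{pf}

\begin{rmq}
For $p=3$, $n=1$, $z=5$ and $m=2$, we find $k=\Q(\sqrt{-1661})$.
One may take $\beta=-70+\sqrt{-1661}$, of norm $3^8$, and $\alpha=-26+3\sqrt{-1661}$, of norm $5^6$.
For $p=3$ and $n=2$, the values $z=7$ and $m=7$ satisfy the hypotheses.
With $F=\Q(\sqrt{-3})$, these two fields have $\lambda(B_\infty)\geq2$ and $\lambda(B_\infty)\geq8$ respectively.
\end{rmq}

\section{The $\lambda$-invariant versus the discriminant.}

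\begin{theo}\label{count}
Let $p$ be an odd prime, and let $F$ be an abelian number field of degree prime to $p$ whose completions above $p$ contain $\mu_p$.
Let $g$ be the number of primes of $F$ above $p$, and let $n\geq1$.
There is a constant $\kappa>0$ with the following property.
For all large $X$, at least $\kappa X^{1/(2p^n)}$ imaginary quadratic fields $k$ with $|d_k|\leq X$ are such that $p$ splits in $k$ and
\[\lambda(\cU_\infty/\cC_\infty)\;=\;\lambda(B_\infty)\;\geq\;g\,p^n-1.\]
\end{theo}

\begin{pf}
Put $N:=p^n$.
Of two consecutive integers, at least one is prime to $p$.
So for large $X$ we can choose a positive integer $m$, prime to $p$, such that $b:=p^{2m}$ satisfies
\[p^{-8}X<4b^2\leq X.\]
The number of positive integers $z\equiv1\pmod{pc}$ with $b<z^N<p^2b$ is at least
\[\frac{p^{2/N}-1}{pc}\;b^{1/N}-1.\]
For large $X$ this exceeds a fixed positive multiple of $X^{1/(2N)}$.
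By Proposition \ref{family}, each such $z$ gives a field $k$ with $|d_k|\leq X$, in which $p$ splits, and such that $\fp$ splits completely in $k_n$.

In a given field $k$, the ideal $\fp^{4m}$ has at most six generators.
The integer $z$ is determined by the trace in Proposition \ref{family} $\mathrm{(b)}$.
Hence each field arises from at most six values of $z$.

We discard the finitely many $k$ contained in $F$.
For the others, $G\simeq\Gal(F/\Q)$ and $[G:D]=g$.
We conclude by Proposition \ref{lower} and Theorem \ref{known} $\mathrm{(c)}$.
\end{pf}

To obtain logarithmic growth, we fix $z$ and let $n$ vary instead.

\medskip
\begin{pf}[Proof of Theorem \ref{main}]
Take $z:=2c+1=(p^2+1)/2$.
It is prime to $p$ and larger than $1$, so $\theta:=\log z/(2\log p)$ is irrational.
For $n\geq1$, the integer $m_n:=\lfloor p^n\theta\rfloor$ therefore satisfies
\[p^{2m_n}<z^{p^n}<p^{2m_n+2}.\]
The residue of $m_n$ modulo $p$ is the $n$-th digit after the point in the base $p$ expansion of $\theta$.
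This expansion does not terminate, so $p\nmid m_n$ for infinitely many $n$.

Take such an $n\geq2$, put $N:=p^n$, and let $k$ be the field attached to $n$, $m_n$ and $z$ by Proposition \ref{family}.
By Proposition \ref{lower},
\begin{equation}\label{final}
\lambda(B_{\infty,\omega})\geq N-1.
\end{equation}
The left-hand side is finite for each $k$, so infinitely many distinct fields occur as $n$ grows.

Finally, $z\leq5p^2/9$, and hence $z^2<p^4/3$.
Since $N\geq p^2\geq9$, we also have $3^N\geq4N^2\geq4p^4$.
Proposition \ref{family} $\mathrm{(a)}$ then gives
\[|d_k|\;<\;4z^{2N}\;<\;4\cdot3^{-N}p^{4N}\;\leq\;p^{4(N-1)}.\]
Together with (\ref{final}), (\ref{sum}) and Theorem \ref{known} $\mathrm{(c)}$, this proves (\ref{mainineq}).
\end{pf}

\end{document}
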